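# A short proof of the negative solution of Kuznetsov's problem for bi-Heyting algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezhanishvili, Gabelaia and Jibladze proved that none of the continuum many varieties of bi-Heyting algebras between the Fine variety and the Shehtman variety is generated by its complete members. We give a short, self-contained proof. The argument about complete algebras is a direct computation with meets and uses no duality. The continuum of varieties comes from adding one point to the Fine frame and uses no Jankov formulas.

## 1. The theorem

A *bi-Heyting algebra* is a Heyting algebra with an operation $\leftarrow$ such that $z\le x\vee y$ iff $x\leftarrow z\le y$. Thus $y\mapsto x\vee y$ is a right adjoint and preserves all existing meets:

$$x\vee\bigwedge_t y_t=\bigwedge_t\,(x\vee y_t).\tag{D}$$

Shehtman's formulas are defined by

$$\beta_{-1}=p,\qquad \gamma_{-1}=q,\qquad \beta_0=q\to p,\qquad \gamma_0=p\to q,$$

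and, for $n\ge0$,

$$\begin{aligned}
\beta_{n+1}&=\gamma_n\to(\beta_n\vee\gamma_{n-1}), &\qquad \alpha_n&=(\beta_{n+2}\wedge\gamma_{n+2})\to(\beta_{n+1}\vee\gamma_{n+1}),\\
\gamma_{n+1}&=\beta_n\to(\gamma_n\vee\beta_{n-1}), & \delta_n&=\alpha_n\vee\alpha_{n+1}.
\end{aligned}$$

The *Shehtman variety* $\mathcal S$ consists of the bi-Heyting algebras validating the three axioms

$$\sigma=(\alpha_0\to\delta_1)\to\delta_0,\qquad \varkappa=\alpha_1\to(\alpha_0\vee\beta_2),$$

$$\mathsf{bb}_2=\Big[\bigwedge_{i<3}\big((p_i\to(p_j\vee p_k))\to(p_j\vee p_k)\big)\Big]\to(p_0\vee p_1\vee p_2),$$

where $\{i,j,k\}=\{0,1,2\}$ in each conjunct. The last is the Gabbay–de Jongh axiom [3].

The *Fine variety* $\mathcal F$ is generated by the bi-Heyting algebra $\mathbb A(F)$ of finite or cofinite upsets of the Fine frame $F$, recalled in §3. In [1] these two varieties are called $\mathcal V(\mathsf S_{\mathsf{HB}})$ and $\mathcal V(\mathsf F_{\mathsf{HB}})$.

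**Theorem** (Bezhanishvili–Gabelaia–Jibladze [1]).

(a) *No variety $\mathcal V$ with $\mathcal F\subseteq\mathcal V\subseteq\mathcal S$ is generated by its complete members.*

(b) *There are continuum many such varieties.*

### Previous work

Kuznetsov [5] asked whether every intermediate logic is topologically complete. Using Fine's frame [2], Shehtman [8] showed that $\mathsf{IPC}+\sigma+\varkappa+\mathsf{bb}_2$ is Kripke incomplete. Litak [6] obtained continuum many Kripke incomplete intermediate logics, using Jankov formulas of an antichain of finite frames.

The proof of the Theorem in [1] uses Esakia duality, the dual description of complete algebras and their meets, and an order-topological characterization of $\mathsf{bb}_2$. It imports a substitution lemma and the inclusion $\mathcal F\subseteq\mathcal S$ from [8], and the continuum from [6].

Massas [7] independently obtained an intermediate logic that is incomplete for complete bi-Heyting algebras, using a duality for complete lattices; see also [4, §6.3]. I know that proof only at second hand, so the detailed comparison below is with [1].

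### What is new

The contribution is the proof.

1. Lemma 1, a few lines of algebra, replaces the duality theory, all of §5, and the topological argument of §7 of [1]. The key step is (3) below.
2. Lemma 1 needs only two properties of the $\alpha_n$. Lemma 2 derives them directly, in place of the nine statements of §6 of [1].
3. The continuum comes from one-point extensions of $F$. The lemma used to verify the axioms also tells these frames apart, so no antichain of finite frames and no analysis of p-morphisms is needed.

Several ingredients are inherited. Splitting indices modulo 3 comes from the Kripke incompleteness proofs. The meets $x_i$ below and the use of (D) appear in [1]. The meets $y_i$ appear as a Kripke valuation in the corrected version of [6], where the correction is credited to Massas. The substitution in Lemma 2 is Shehtman's, as is the case $P=F$ of Lemma 4. No result of these papers is assumed.

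## 2. Complete algebras in $\mathcal S$ validate $\delta_0$

**Lemma 1.** *Let $H$ be a complete bi-Heyting algebra validating $\mathsf{bb}_2$. Let $\alpha_0,\alpha_1,\dots$ be any elements of $H$ such that*

(A) *$\alpha_{n+1}\to\alpha_n=\alpha_n$ for all $n$;*

(B) *$\alpha_l\le\alpha_m\vee\alpha_n$ whenever $m\ne n$ and $l\ge n$.*

*Then $\alpha_0\vee\alpha_1=1$.*

*Proof.* Let $\{i,j,k\}=\{0,1,2\}$, read congruences modulo 3, and put

$$x_i=\bigwedge_{n\equiv i}\alpha_n,\qquad y_i=x_j\wedge x_k=\bigwedge_{m\not\equiv i}\alpha_m .$$

By (D), $x_j\vee x_k$ is the meet of the elements $\alpha_m\vee\alpha_n$ with $m\equiv j$ and $n\equiv k$. Each of these is above $x_i$, by (B) with any $l\ge n$ such that $l\equiv i$. Hence

$$y_j\vee y_k=x_i\wedge(x_j\vee x_k)=x_i.\tag{1}$$

Let $n\equiv i$. By (D) and (B),

$$y_i\vee\alpha_n=\bigwedge_{m\not\equiv i}(\alpha_m\vee\alpha_n)\ \ge\ \alpha_{n+1}.\tag{2}$$

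Therefore, by (A),

$$y_i\to x_i\ \le\ y_i\to\alpha_n\ =\ (y_i\vee\alpha_n)\to\alpha_n\ \le\ \alpha_{n+1}\to\alpha_n\ =\ \alpha_n.\tag{3}$$

Taking the meet over $n\equiv i$ gives $y_i\to x_i\le x_i$. By (1), this says that the premise of $\mathsf{bb}_2$ has value $1$ at $(y_0,y_1,y_2)$. So

$$1=y_0\vee y_1\vee y_2=x_0\vee x_1\le\alpha_0\vee\alpha_1.\qquad\blacksquare$$

**Lemma 2.** *In a Heyting algebra validating $\sigma$ and $\varkappa$, the values of Shehtman's formulas $\alpha_n$ at any $p,q$ satisfy* (A) *and* (B).

*Proof.* Since $y\le x\to y$, in every Heyting algebra we have

$$\beta_{n-1}\le\beta_n,\qquad\gamma_{n-1}\le\gamma_n,\qquad\beta_{n+1}\vee\gamma_{n+1}\le\alpha_n\qquad(n\ge0).\tag{4}$$

In particular, the premise $\beta_{n+2}\wedge\gamma_{n+2}$ of $\alpha_n$ lies below $\alpha_{n+1}$. This gives (A), because $x\to(s\to t)=(x\wedge s)\to t=s\to t$ when $s\le x$.

For (B), let primes denote values at $p'=\beta_0\vee q$ and $q'=\gamma_0\vee p$. Since $p\le\beta_0\le\beta_1$,

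$$\beta_0'=(\gamma_0\vee p)\to(\beta_0\vee q)=\beta_1,\quad\text{and symmetrically }\gamma_0'=\gamma_1;$$

$$\beta_1'=\gamma_1\to(\beta_1\vee\gamma_0\vee p)=\beta_2,\quad\text{and symmetrically }\gamma_1'=\gamma_2.$$

By the recursion, passing to $p',q'$ raises the index of every $\beta_n,\gamma_n,\alpha_n,\delta_n$ with $n\ge0$ by one.

The axioms give $\delta_1\le(\alpha_0\to\delta_1)\le\delta_0$ and $\delta_0\le\alpha_0\vee\beta_2$ at all $p,q$. Iterating the substitution, we obtain

$$\delta_{s+1}\le\delta_s,\qquad\delta_s\le\alpha_s\vee\beta_{s+2}\qquad(s\ge0).$$

Now let $m\ne n$ and $l\ge n$, and put $s=\min(m,n)$ and $t=\max(m,n)$. By (4), $\beta_{s+2}\le\beta_{t+1}\le\alpha_t$. Hence

$$\alpha_l\le\delta_l\le\delta_s\le\alpha_s\vee\beta_{s+2}\le\alpha_s\vee\alpha_t.\qquad\blacksquare$$

By Lemmas 1 and 2, **every complete member of $\mathcal S$ validates $\delta_0$.** For part (a) it remains only to see that $\mathbb A(F)$ refutes $\delta_0$. This is (5) below. Lemmas 4 and 5 are needed only for part (b).

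## 3. The Fine frame and its one-point extensions

The *Fine frame* $F$ has points $a_n,b_n,c_n,d_n$ for $n\ge0$. For each $m\ge0$, the frame $F_m$ has one further point $e$. The order is generated by placing each point below its *successors*, listed in the middle column of the table. The last column gives the resulting set $x^+=\{y:y>x\}$, where $L_n=\{b_i,c_i:i<n\}$ for $n\le\omega$.

| $x$ | successors | $x^+$ |
|---|---|---|
| $b_0,\ c_0$ | none | $\varnothing$ |
| $b_{n+1}$ | $b_n$, and $c_{n-1}$ if $n\ge1$ | $L_n\cup\{b_n\}$ |
| $c_{n+1}$ | $c_n$, and $b_{n-1}$ if $n\ge1$ | $L_n\cup\{c_n\}$ |
| $a_n$ | $b_{n+1},\ c_{n+1}$ | $L_{n+2}$ |
| $d_n$ | $a_n,\ d_{n+1}$ | $L_\omega\cup\{a_i,d_{i+1}:i\ge n\}$ |
| $e$ (in $F_m$ only) | $d_{m+1}$ | $d_{m+1}^+\cup\{d_{m+1}\}$ |

From now on $P$ is $F$ or one of the $F_m$. Interchanging the letters $b$ and $c$ is an automorphism of $P$. We read four facts off the table.

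- **(F1)** The sets $x^+$ and $y^+$ are comparable under inclusion unless $\{x,y\}=\{b_{k+1},c_{k+1}\}$ for some $k\ge0$.
- **(F2)** ${\downarrow}b_n\setminus{\downarrow}c_n=\{b_n,b_{n+1}\}$.
- **(F3)** $({\downarrow}b_{n+1}\cap{\downarrow}c_{n+1})\setminus({\downarrow}b_{n+2}\cup{\downarrow}c_{n+2})=\{a_n\}$.
- **(F4)** ${\downarrow}a_n=\{a_n\}\cup{\downarrow}d_n$ and ${\downarrow}a_n\cap{\downarrow}a_{n+1}={\downarrow}d_n$.

Each ${\uparrow}x$ and each ${\downarrow}x$ is finite or cofinite. So the Boolean algebra of finite or cofinite subsets of $P$ is closed under ${\uparrow}$ and ${\downarrow}$. The finite or cofinite upsets therefore form a bi-Heyting algebra $\mathbb A(P)$, with

$$U\to V=P\setminus{\downarrow}(U\setminus V),\qquad U\leftarrow V={\uparrow}(V\setminus U).$$

In [1], the generator of $\mathcal F$ is presented as the algebra of clopen upsets of the one-point compactification $F\cup\{\infty\}$, where $d_i<\infty<b_j,c_j$. A finite upset of $F$ contains no $d_i$, and a cofinite upset contains $L_\omega$. So adding $\infty$ to the cofinite upsets is an isomorphism from $\mathbb A(F)$ onto that algebra.

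Given a valuation in $\mathbb A(P)$, write $[\varphi]$ for the downset of points where $\varphi$ **fails**. A *witness* of $\varphi\to\psi$ is a point where $\varphi$ holds and $\psi$ fails. Thus $[\varphi\to\psi]$ is the downset generated by the witnesses.

Call a valuation *degenerate* if $\beta_1$ or $\gamma_1$ holds everywhere. By (4), all $\alpha_n$ and $\delta_n$ then hold everywhere. All other valuations behave alike, up to a shift of indices.

**Lemma 3.** *For a nondegenerate valuation there is $k\ge0$ such that, after interchanging $b$ and $c$ if necessary,*

$$[\beta_{n+1}]={\downarrow}b_{n+k+1},\qquad[\alpha_n]={\downarrow}a_{n+k},\qquad[\delta_n]={\downarrow}d_{n+k}\qquad(n\ge0).$$

*If $k>0$, then $p\wedge q$ holds at $b_0$.*

*Proof.* Let $u$ be any witness of $\beta_1$ and $v$ any witness of $\gamma_1$. Since $u$ refutes both $q\to p$ and $q$, some $u'>u$ satisfies $q$ and refutes $p$. Since $v$ satisfies $q\to p$, we have $u'\in u^+\setminus v^+$. Symmetrically, $v^+\setminus u^+\ne\varnothing$.

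By (F1) we may assume $u=b_{k+1}$ and $v=c_{k+1}$, so that $u'=b_k$. If $k>0$, then $b_0$ lies above both $u'$ and $v$. It therefore satisfies $q$ and $q\to p$, hence $p\wedge q$.

We show by induction on $n\ge1$ that $b_{n+k}$ is the unique witness of $\beta_n$ and $c_{n+k}$ is the unique witness of $\gamma_n$. This holds for $n=1$, since $u$ and $v$ were arbitrary witnesses and each determines the other by (F1).

Assume it for $n$. The witnesses of $\beta_{n+1}$ are the points of $[\beta_n]\setminus[\gamma_n]$ that refute $\gamma_{n-1}$. By (F2),

$$[\beta_n]\setminus[\gamma_n]=\{b_{n+k},\,b_{n+k+1}\}.$$

Since $\gamma_{n-1}$ is the premise of $\beta_n$, a point of $[\beta_n]$ satisfies it exactly when that point is a witness of $\beta_n$. This excludes $b_{n+k}$ and leaves $b_{n+k+1}$. The argument for $\gamma_{n+1}$ is symmetric.

The formulas for $[\alpha_n]$ and $[\delta_n]$ now follow from (F3) and (F4). $\blacksquare$

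Under the *standard valuation* $p=\{c_0\}$, $q=\{b_0\}$, the points $b_1$ and $c_1$ are witnesses of $\beta_1$ and $\gamma_1$, and $p\wedge q$ holds nowhere. So Lemma 3 applies with $k=0$ and gives

$$[\delta_n]={\downarrow}d_n\ne\varnothing\qquad(n\ge0).\tag{5}$$

**Lemma 4.** $\mathbb A(P)\in\mathcal S$.

*Proof.* Under a degenerate valuation, the conclusions of $\sigma$ and $\varkappa$ hold everywhere. For any other valuation, take $k$ from Lemma 3.

*Axiom $\sigma$.* Since $d_{k+1}\not\le a_k$, the point $d_{k+1}$ is a witness of $\alpha_0\to\delta_1$. Hence $[\delta_0]={\downarrow}d_k\subseteq[\alpha_0\to\delta_1]$.

*Axiom $\varkappa$.* Since $a_k\not\le b_{k+2}$, (F4) gives

$$[\alpha_0\vee\beta_2]={\downarrow}a_k\cap{\downarrow}b_{k+2}\subseteq{\downarrow}d_k\subseteq{\downarrow}a_{k+1}=[\alpha_1].$$

*Axiom $\mathsf{bb}_2$.* We use the usual bounded branching argument. Suppose $x$ is a witness of $\mathsf{bb}_2$ under some valuation. The nonempty set $Z={\uparrow}x\cap[p_0\vee p_1\vee p_2]$ is finite or cofinite. If it is cofinite, it contains some $b_n$, and ${\uparrow}b_n$ is finite. In either case $Z$ has a maximal element $z$.

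Let $\{i,j,k\}=\{0,1,2\}$. The point $z$ satisfies the premise of $\mathsf{bb}_2$ and refutes $p_j\vee p_k$, so it refutes $p_i\to(p_j\vee p_k)$. As $z$ also refutes $p_i$, this implication has a witness $w>z$. Choose a successor $s_i$ of $z$ with $s_i\le w$. Then $s_i$ refutes $p_j$ and $p_k$, and so it satisfies $p_i$ by maximality of $z$. Thus $s_0,s_1,s_2$ are distinct. But no point has three successors. $\blacksquare$

To tell the frames apart, let $r$ be a new variable and put

$$\chi_n=\big(\neg(p\wedge q)\wedge\delta_n\big)\to\big(r\vee(r\to\delta_{n+1})\big).$$

**Lemma 5.** *$\mathbb A(P)$ refutes $\chi_n$ if and only if $P=F_n$.*

*Proof.* On $F_n$, extend the standard valuation by $r={\uparrow}d_{n+1}$. By (5), the point $e$ satisfies the premise of $\chi_n$. It refutes $r$, and $d_{n+1}>e$ is a witness of $r\to\delta_{n+1}$. So $e$ refutes $\chi_n$.

Conversely, let $x$ be a witness of $\chi_n$ under some valuation in $\mathbb A(P)$. Then $r\to\delta_{n+1}$ has a witness $y>x$, and both $x$ and $y$ lie in $[\delta_{n+1}]\setminus[\delta_n]$. In particular, the valuation is nondegenerate. With $k$ from Lemma 3, we have $x\le d_{n+k+1}\le b_0$. Since $x$ satisfies $\neg(p\wedge q)$, it follows that $k=0$. Thus ${\downarrow}d_{n+1}\setminus{\downarrow}d_n$ contains two points, which happens only in $F_n$. $\blacksquare$

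## 4. Proof of the Theorem

(a) Let $\mathcal F\subseteq\mathcal V\subseteq\mathcal S$. By Lemmas 1 and 2, the complete members of $\mathcal V$ validate $\delta_0$, and hence so does the variety they generate. By (5), the algebra $\mathbb A(F)\in\mathcal V$ does not.

(b) For $I\subseteq\omega$, let $\mathcal V_I$ be the variety generated by $\mathbb A(F)$ and the algebras $\mathbb A(F_m)$ with $m\in I$. By Lemma 4, $\mathcal F\subseteq\mathcal V_I\subseteq\mathcal S$. By Lemma 5, $\mathcal V_I$ validates $\chi_n$ exactly when $n\notin I$. So the $\mathcal V_I$ are pairwise distinct. As the language is countable, there are at most continuum many varieties in all. $\blacksquare$

The corollaries in [1] follow at once.

**Corollary.**

1. *Every extension of Heyting–Brouwer logic whose variety lies in $[\mathcal F,\mathcal S]$ is topologically incomplete. There are continuum many of these, including the finitely axiomatized logic $\mathsf{HB}+\sigma+\varkappa+\mathsf{bb}_2$.*
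2. *There are continuum many intermediate logics between $\mathsf{IPC}+\sigma+\varkappa+\mathsf{bb}_2$ and the intermediate logic of $\mathbb A(F)$. None is the logic of a class of complete bi-Heyting algebras.*

*Proof.* For the first statement, the lattice of open sets of any space is complete. For the second, none of $\sigma,\varkappa,\mathsf{bb}_2,\delta_0,\chi_n$ contains $\leftarrow$, so the proof of the Theorem applies equally to varieties in the Heyting signature. $\blacksquare$

**Remark.** Section 2 uses only countable meets, so part (a) also holds with "complete" weakened to "having all countable meets". Coimplication enters that section only through (D). This law can fail in a complete Heyting algebra, so the argument does not settle Kuznetsov's original problem.

## References

[1] G. Bezhanishvili, D. Gabelaia, M. Jibladze, *A negative solution of Kuznetsov's problem for varieties of bi-Heyting algebras*, J. Math. Log. 22 (2022). Section numbers refer to arXiv:2104.05961.

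[2] K. Fine, *An incomplete logic containing S4*, Theoria 40 (1974), 23–29.

[3] D. M. Gabbay, D. H. J. de Jongh, *A sequence of decidable finitely axiomatizable intermediate logics with the disjunction property*, J. Symbolic Logic 39 (1974), 67–78.

[4] W. H. Holliday, *Possibility semantics*, arXiv:2405.06852.

[5] A. V. Kuznetsov, *On superintuitionistic logics*, Proc. International Congress of Mathematicians (Vancouver, 1974), vol. 1, 243–249.

[6] T. Litak, *A continuum of incomplete intermediate logics*, Rep. Math. Logic 36 (2002), 131–141. Corrected version: arXiv:1808.06284.

[7] G. Massas, *B-frame duality*, Ann. Pure Appl. Logic 174 (2023).

[8] V. B. Shehtman, *On incomplete propositional logics*, Soviet Math. Dokl. 18 (1977), 985–989.
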